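\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx,tikz}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\foam}{\mathbf{Foam}_N}
\newcommand{\Sk}{\mathbf{S}_N}
\newcommand{\SkZ}{\mathbf{S}_N^{Z}}
\newcommand{\sln}{\mathfrak{sl}(N)}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A presentation of the category of $\sln$-foams ($N\geq 4$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackaay, Sto\v si\'c and Vaz conjectured that their relations on $\sln$-foams generate the kernel of the Kapustin-Li formula. We disprove this for every $N\geq 4$. We show that the relations do evaluate every closed foam in $\bR^3$ of $q$-degree greater than $-12$, and that this bound is sharp. Adding the Zamolodchikov relation gives a presentation of their foam category over the integers.
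\end{abstract}

\maketitle

\section{Introduction}

Foams entered link homology in~\cite{Kh}, where Khovanov evaluated closed $\mathfrak{sl}(3)$-foams by a short list of local relations. In~\cite{MSV} Mackaay, Sto\v si\'c and Vaz (MSV) treated $\sln$ for $N\geq4$ and recovered the link homology of Khovanov and Rozansky~\cite{KR}. Their foams have facets of thickness one, two and three, and they have singular vertices. Because of the vertices, MSV had to evaluate closed foams by the Kapustin-Li formula~\cite{KL,KR-LG}. They derived a list of local relations from it and made two conjectures about this list. The first says that it generates the kernel of the formula. The second says that any evaluation which satisfies it gives the same link homology.

Combinatorial definitions of the link homology have since been found in other ways. Queffelec and Rose~\cite{QR} allow facets of every thickness, and evaluate closed foams in ladder form by a larger set of relations. Robert and Wagner~\cite{RW} replace the Kapustin-Li formula by a state sum, which Ehrig, Tubbenhauer and Wedrich~\cite{ETW} used to prove strict functoriality. Braid-like foams are related to Soergel bimodules by Mackaay and Vaz~\cite{MV} and by Khovanov, Robert and Wagner~\cite{KRW}. For arbitrary embedded foams, the relations are usually defined to be the kernel of an evaluation; see for example~\cite{GMW}. As far as we know, the two conjectures have remained open.

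In this paper we settle both. The MSV relations evaluate every closed foam in $\bR^3$ of $q$-degree greater than $-12$ (Theorem~\ref{thm:eval}). This includes degree zero, the only degree in which the Kapustin-Li formula is nonzero. So there is only one graded evaluation, and the second conjecture holds for such evaluations. The first conjecture is false for every $N\geq4$: in degree $-12$, closed foams modulo the relations form a group of infinite rank (Theorem~\ref{thm:exotic}). A single further relation, the Zamolodchikov relation, repairs this. With it the list becomes a presentation of the foam category over $\bZ$ (Theorem~\ref{thm:main}). We also show that the first conjecture fails if foams are not required to be embedded (Proposition~\ref{prop:abstract}). We give no presentation in that setting.

The main tool is an Alexander theorem, which uses only the MSV relations to turn an arbitrary closed foam into Soergel diagrams on concentric spheres. It is modelled on Vogel's algorithm for links~\cite{Vogel} and on Kamada's braiding of surfaces~\cite{Kamada}. One step is the reduction used to construct the Markov trace~\cite{Jones}, which is applied to annular webs in~\cite{QR2}. For Soergel diagrams we rely on Elias and Khovanov~\cite{EK} and Elias and Williamson~\cite{EW}.

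In Section~\ref{sec:pre} we recall the relations, and in Section~\ref{sec:soergel} we evaluate braided foams. In Section~\ref{sec:webs} we decompose the identity of a web in two complementary ways. We use these in Section~\ref{sec:braid} to braid and evaluate closed foams. Section~\ref{sec:exotic} contains the counterexamples, and Section~\ref{sec:main} the presentation.

\section{Pre-foams and their relations}\label{sec:pre}

\subsection{Seifert surfaces}
Fix $N\geq4$. Webs, pre-foams and their $q$-degree are as in~\cite[Sections 2 and 4]{MSV}. Except in Subsection~\ref{ssec:abstract}, pre-foams are embedded and taken up to isotopy. We co-orient all edges and facets, compatibly with the flow of thickness. We regard a pre-foam as a smooth branched surface, in which two facets merge tangentially along each singular arc. The dots on a facet of thickness $k$ form a symmetric polynomial in $k$ variables, each of $q$-degree $2$.

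Replace each facet of thickness $k$ of a pre-foam $u$ by $k$ parallel copies. The copies fit together to form an embedded co-oriented surface $\Sigma(u)$, the \emph{Seifert surface}. We recover $u$ by collapsing the \emph{slabs} $G\times I$ which lie between neighbouring copies.

For closed $u$, the components of $S^3-\Sigma(u)$ are the \emph{chambers}, and those of $S^3-u$ are the \emph{regions}. Thus a chamber is made of regions and slabs. A boundary component of a chamber is a \emph{floor} if it is co-oriented into the chamber, and a \emph{ceiling} otherwise. The \emph{level} of a chamber or region is the signed number of times that a path from $\infty$ to it crosses $\Sigma(u)$. A component of $\Sigma(u)$ has the level of its positive side. We use the same words for closed webs in $S^2=\bR^2\cup\{\infty\}$.

\begin{defn}
A pre-foam in $S\times\bR$, where $S$ is a surface, is \emph{braided} if its Seifert surface is $S\times\{1,\dots,m\}$, co-oriented upward, and its slabs are $G_k\times[k,k+1]$ for subsurfaces $G_k\subset S$. We write $x_k$ for a dot on the $k$-th sheet.
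\end{defn}

The triple facets are the components of $G_k\cap G_{k+1}$. The singular vertices are the crossings of $\partial G_k$ with $\partial G_{k+1}$. Every pre-foam is locally braided.

\subsection{The relations}
Let $\brak{u}$ be the Kapustin-Li evaluation. Let $\foam$ be the quotient of the $\bZ$-linear category of pre-foams by its kernel, as in~\cite[Definition 6.1]{MSV}. Tensoring with $\bQ$ gives the category of~\cite{MSV}.

\begin{defn}
The category $\Sk$ is the quotient of the $\bZ$-linear category of pre-foams by the relations of~\cite[Propositions 6.2 and 6.9]{MSV}, imposed in any ball and with all consistent orientations. We write $A_N=\Hom_{\Sk}(\emptyset,\emptyset)$. This is a graded commutative ring under split union.
\end{defn}

The sphere and theta relations are understood to give the values of all dotted standard spheres and theta pre-foams. The first conjecture says that $A_N\otimes\bQ=\bQ$. Among the defining relations, only (MP) contains singular vertices. The consequences drawn in~\cite[Section 6]{MSV} are derived inside a ball, so they hold in $\Sk$. Here is what we need.

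\begin{itemize}
\item \emph{Dots.} Symmetric polynomials migrate across singular arcs. The complete symmetric polynomial $h_{N-k+1}$ vanishes on a facet of thickness $k$.
\item \emph{Necks and spheres.} A facet can be cut along a compressing disc, at the cost of a sum of dots. Dotted spheres are integers, and a simple sphere with $i$ dots is $\delta_{i,N-1}$. A sphere carrying the dots of one side of a cut neck has $q$-degree at most $0$.
\item \emph{Bubbles.} A small hole in $G_k$, with suitable dots, can be inserted in a double or triple facet at the cost of a sign. In a double facet, a hole acts on its dots as a divided difference, up to sign.
\item \emph{Discs.} A small disc of $G_1$ equals $\pm(x_1-x_2)$. A small disc of $G_2$ inside $G_1$ equals $\pm(x_1-x_3)(x_2-x_3)$.
\item \emph{Digons.} The relations (DR$_1$) and (DR$_{3_1}$) cut a strip in the complement of $G_k$ into two dotted pieces, within a double and a triple facet respectively. A \emph{curl} is a strand joined by one double edge to an empty circle. By (DR$_2$), its identity is a sum of pre-foams which factor through the strand, with a Seifert disc on the circle.
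\item (MP). A bigon between $\partial G_k$ and $\partial G_{k+1}$ which lies in exactly one of $G_k$ and $G_{k+1}$ can be removed.
\item (SqR$_2$). This is recalled in the proof of Proposition~\ref{prop:functor}.
\item (FC). Take an arc in a region which joins two simple facets, both co-oriented into the region or both out of it. Push one facet along the arc through the other, and thicken their circle of intersection to a double annulus. This changes the pre-foam only by a sign.
\end{itemize}

We call the last move a \emph{descending finger move} if the facets are co-oriented into the region, and an \emph{ascending} one otherwise. It joins two sheets of the Seifert surface by a tube and creates a new sphere, one level lower or higher respectively. The two halves of the pre-foam in (FC) show that a web is a retract of the web obtained from it by a finger move in the plane.

Sign conventions vary in the literature and play no role below. One may equally take $\brak{\ }$ to be the Robert-Wagner evaluation with its equivariant parameters set to zero, and use the signs which it dictates in the relations~\cite{RW}.

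\begin{lem}\label{lem:cut}
Suppose that a band of $G_{k\pm1}$ runs inside $G_k$. Then a hole in $G_k$ which crosses the band completely can be inserted or removed at the cost of a sign.
\end{lem}

\begin{proof}
By symmetry we may take a band of $G_2$ inside $G_1$. Cut the hole along the middle of the band by (DR$_{3_1}$). This gives two holes, with dots $\sum_{i=0}^2\pm x_1^i\otimes e_{2-i}(x_2,x_3)$. Pull both holes out of the band by (MP) and remove them by the bubble relation. Only the term $i=1$ survives, and it gives $\pm1$.
\end{proof}

The next lemma is Vogel's argument~\cite{Vogel}.

\begin{lem}\label{lem:vogel}
Let $u$ be a closed pre-foam or web. Using bubbles and descending finger moves between distinct components of $\Sigma(u)$, we can arrange that every chamber has at most one floor. Using ascending ones as well, we can arrange that every chamber also has at most one ceiling.
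\end{lem}

\begin{proof}
A connected slab touches exactly one floor, and the regions next to it touch that floor too. Chambers are connected. So if a chamber has two floors, then one of its regions touches two floors. After inserting bubbles if necessary, it touches them along simple facets, and we make a descending finger move there. This preserves the number of components of $\Sigma(u)$ and their greatest level, and lowers the sum of their levels by one. The levels form an interval, so the process stops. The same argument applies to ceilings. An ascending move between two ceilings does not create a chamber with two floors.
\end{proof}

\section{Soergel diagrams}\label{sec:soergel}

\subsection{The diagrammatic category}
Let $R=\bZ[x_1,\dots,x_m]$ and $\alpha_k=x_k-x_{k+1}$. A \emph{Soergel diagram} on $m$ sheets is a planar graph with edges coloured $1,\dots,m-1$ and with elements of $R$ in its faces. It has univalent vertices, which we call \emph{ends}, of degree $1$, and trivalent vertices of degree $-1$. It also has crossings of distant colours, and six-valent \emph{$\{k,k+1\}$-vertices} at which two adjacent colours alternate. Both of these have degree $0$. The category $\cD$ of~\cite{EK,EW} has the following relations, besides isotopy.

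\begin{enumerate}
\item Ends and trivalent vertices of one colour $k$ satisfy the Frobenius relations, and an empty loop is zero. An edge with two ends is $\alpha_k$. A polynomial $f$ crosses an edge as $s_kf$, with the error term $\partial_kf$ times the broken edge.
\item Edges slide over edges and vertices of distant colours.
\item A six-valent vertex with an end on one leg is the sum of two terms. In term~(a), a trivalent vertex joins the three legs of the other colour, and the two remaining legs get ends. In term~(b), an arc joins the two neighbours of the capped leg, a second arc joins the next two legs, and the opposite leg gets an end.
\item Join two six-valent vertices by three consecutive edges, and put a trivalent vertex with an outward leg on the third edge. This equals one six-valent vertex, together with a trivalent vertex which merges the two legs next to the first edge.
\item The \emph{Zamolodchikov relation} $Z=0$, for any three consecutive colours. Here $Z=Z_+-Z_-$ is shown in Figure~\ref{fig:Z}.
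\end{enumerate}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7,thick]
\draw (0,1)--(1,0)--(0,-1)--(-1,0)--cycle (0,1)--(0,2) (1,0)--(2,0) (0,-1)--(0,-2) (-1,0)--(-2,0);
\draw[dashed] (0,1)--(0,-1) (-1.1,1.7)--(0,1)--(1.1,1.7) (-1.1,-1.7)--(0,-1)--(1.1,-1.7);
\draw[dotted] (1,0)--(-1,0) (1.7,1.1)--(1,0)--(1.7,-1.1) (-1.7,1.1)--(-1,0)--(-1.7,-1.1);
\node at (-3,0) {$Z_+=$};
\begin{scope}[xshift=7.5cm]
\draw (0,1)--(1,0)--(0,-1)--(-1,0)--cycle (0,1)--(0,2) (1,0)--(2,0) (0,-1)--(0,-2) (-1,0)--(-2,0);
\draw[dotted] (0,1)--(0,-1) (-1.7,1.1)--(0,1)--(1.7,1.1) (-1.7,-1.1)--(0,-1)--(1.7,-1.1);
\draw[dashed] (1,0)--(-1,0) (1.1,1.7)--(1,0)--(1.1,-1.7) (-1.1,1.7)--(-1,0)--(-1.1,-1.7);
\node at (-3,0) {$Z_-=$};
\end{scope}
\end{tikzpicture}
\caption{Colours $1,2,3$ are dashed, solid and dotted. We name the six-valent vertices and the legs by the points of the compass.}
\label{fig:Z}
\end{figure}

Write $B_k$ for a boundary point of colour $k$. Capping the outward leg in (4) and applying (3) gives
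\begin{equation}\label{eq:double}
\Id_{B_kB_lB_k}=\varphi'\varphi-\eta\qquad(|k-l|=1).
\end{equation}
Here $\varphi$ and $\varphi'$ are six-valent vertices. The diagram $\eta$ has ends on both middle legs, factors through $B_k$, and has no six-valent vertex.

We use the following results of~\cite[Section 5 and Theorem 6.12]{EW}. They hold for any Coxeter group $W$ acting on $R$ through a realization with surjective Demazure operators, faithful or not. There is one Zamolodchikov relation for each finite parabolic subgroup of rank three. Morphism spaces are free over $R$, and every closed diagram equals a unique element of $R$. Over the fraction field $Q$ of $R$, every object splits into objects $Q_w$, $w\in W$, with $\Hom(Q_v,Q_w)=\delta_{v,w}Q$. In particular $B_k=Q\oplus Q_{s_k}$. The functor to bimodules sends $Q_w$ to $Q$ with one action twisted by $w$. It follows that this functor is faithful.

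\begin{lem}\label{lem:ends}
Modulo relations \textup{(1)--(4)}, putting an end on any leg of $Z$ gives zero.
\end{lem}

\begin{proof}
Consider the Coxeter group with $m_{12}=\infty$, $m_{23}=3$ and $m_{13}=2$, acting on $R$ through $S_4$. Its diagrams are those without $\{1,2\}$-vertices, and its relations are among (1)--(4). By faithfulness, a combination of such diagrams which vanishes as a bimodule map vanishes modulo (1)--(4). Since $Z$ vanishes as a bimodule map, it is enough to rewrite the capped $Z$ without $\{1,2\}$-vertices. We apply (3) whenever an end reaches a six-valent vertex. By symmetry there are two cases.

\emph{An end on the leg NE of colour $1$.} In $Z_+$, term (a) at N sends an end to S, which removes S. Term (b) sends an end to W, and term (a) at W again removes S. So just one term keeps a $\{1,2\}$-vertex, namely (b) at N and (b) at W. It consists of two six-valent vertices joined by an edge of colour $2$, and an end on the leg SW of colour $3$. One vertex has the legs S, W of colour $2$ and SE, SW, NW of colour $1$. The other has the legs N, E of colour $2$ and SE, NE, NW of colour $3$. This term is symmetric under reflection in the NE--SW axis. The reflection takes the capped $Z_+$ to the capped $Z_-$, so the term cancels in $Z$.

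\emph{An end on the leg N.} In $Z_+$, term (b) at N removes S. Term (a) at N sends ends to E and W, and S survives only if we take (b) at both. Call this term $T$. It has one $\{1,2\}$-vertex, and a trivalent vertex merging the legs NE and NW of colour $1$. In colour $3$ it has an arc from NE to NW and ends at SE and SW.

In $Z_-$, term (a) at N removes both E and W. Term (b) at N joins E to W by an edge of colour $2$, joins the legs NE and NW of colour $3$, and sends an end to S. If we take (b) at S, then E and W are joined by three consecutive edges, and \eqref{eq:double} removes both. If we take (a) at S, then the result is $T$, by (4). So $T$ cancels in $Z$.
\end{proof}

\subsection{Braided pre-foams}
A diagram defines a braided pre-foam of the same degree, in which $G_k$ is a neighbourhood of the edges of colour $k$. A six-valent vertex becomes a hexagonal triple facet. Mackaay and Vaz~\cite{MV} showed that, with suitable signs, this gives a functor from $\cD$ to foams; for the Robert-Wagner evaluation see~\cite{KRW}. In particular $Z=0$ in $\foam$. We need to know which of the relations already hold in $\Sk$.

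\begin{prop}\label{prop:functor}
With suitable signs for the dots and the hexagon, relations \textup{(1)--(4)} hold in $\Sk$.
\end{prop}

\begin{proof}
We first derive the relations up to the signs of their terms. Relation (2) and the Frobenius relations are isotopies. The rest of (1) follows from the bubble and disc relations, dot migration, and (DR$_1$) with two opposite legs capped.

For a cyclic word $w$ in the colours $1$ and $2$, let $\Phi(w)$ be the pre-foam with one triple disc from which double bands of the colours $w$ emerge. Thus the hexagon is $\Phi(121212)$. By (MP), capping a band deletes its letter, as long as both colours remain. The relation (SqR$_2$) says that $\Id_{B_1B_2B_1}=\pm\Phi(121121)\pm\eta$. Capping one leg of colour $1$ gives (3). The other colour is symmetric. In (4), the space between the first and third edges is a hole which crosses the middle band. Fill it by Lemma~\ref{lem:cut} and remove the resulting bigon by (MP). This gives the other side of (4).

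By (MP) and the disc relations, the hexagon with all its legs capped is $\pm\alpha_1\alpha_2(\alpha_1+\alpha_2)$. Choose the sign of the dots so that an edge with two ends is $\alpha_k$, and choose the sign of the hexagon so that the sign above is positive. Monomials of degree less than $N$ on parallel sheets are linearly independent in $\Sk$, as we see by closing the sheets to spheres. Now cap all legs in the identities just derived. In (1) this compares $\alpha_k^2$ with $\pm\alpha_k^2$. In (3) the two terms become $\alpha_1^2\alpha_2$ and $\alpha_1\alpha_2^2$. In (4), by (1) and (3), both diagrams become $\alpha_1\alpha_2(\alpha_1+\alpha_2)$. Hence all the signs are correct.
\end{proof}

\begin{defn}
The category $\SkZ$ is the quotient of $\Sk$ by the relation $Z=0$.
\end{defn}

A \emph{spherical diagram} is the closed pre-foam given by a Soergel diagram on $S^2$, drawn on $m$ concentric spheres in $\bR^3$ which are co-oriented inward. Its $q$-degree is the degree of the diagram minus $2m(N-1)$.

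\begin{lem}\label{lem:diagram}
In $\Sk$, a pre-foam braided over $S^2$ is a linear combination of spherical diagrams.
\end{lem}

\begin{proof}
Let $T$ be a triple facet, a component of $G_k\cap G_{k+1}$. Using a bubble, we may assume that it has boundary. We can add two vertices to any side of $T$: insert a bubble in the adjacent double facet and push it partly into $T$ by (MP). So we may assume that every boundary circle of $T$ has a side on $\partial G_{k+1}$.

Lemma~\ref{lem:cut} lets us cut $T$ along any arc between such sides. We first cut $T$ into discs. A $2r$-gon with $r>3$ can be cut into a hexagon and a $2(r-1)$-gon. To a $2r$-gon with $r<3$ we add vertices. Then all triple facets are hexagons. Finally, put a bubble in each closed double facet, shrink the double facets onto graphs with vertices of valence one and three, and let all dots migrate to simple facets.
\end{proof}

\begin{prop}\label{prop:spherical}
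A spherical diagram is an integer in $\SkZ$. If its $q$-degree is greater than $-12$, it is an integer already in $\Sk$.
\end{prop}

\begin{proof}
A closed diagram equals a polynomial in $\cD$, and a polynomial on concentric spheres is an integer. By Proposition~\ref{prop:functor}, it remains to show that a spherical diagram which contains $Z$ and has $q$-degree greater than $-12$ vanishes in $\Sk$.

An end can be retracted along its edge. By (1), (3) and Lemma~\ref{lem:ends}, we can therefore remove all ends. Order the diagrams without ends lexicographically by their numbers of six-valent vertices, trivalent vertices and closed edges, ignoring crossings. Breaking an edge and removing the ends gives smaller diagrams. By induction we may thus move polynomials across edges and discard the error terms. So we may assume that there are no ends and that the only polynomial is a monomial $f$, in the face just to the west of the leg N of $Z$.

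The rest of the diagram has degree at most $0$. Hence $f$ has polynomial degree greater than $m(N-1)-6$. If $f$ is nonzero, it has degree at most $N-1$ in each variable. So it has degree at least $4N-9$ in the variables $a,b,c,d$ of the four sheets of $Z$, named in order.

Let $J\subset\bZ[a,b,c,d]$ be the ideal of polynomials which kill $Z$ when placed in this face. It contains $a^N$ and $h_{N-1}(a,b)$, by the dot relations. By Lemma~\ref{lem:ends}, a polynomial crosses a leg of $Z$ without error term. By the same lemma and \eqref{eq:double}, $Z$ is unchanged if we attach $\varphi'\varphi$ to three neighbouring legs coloured $1,2,1$ or $3,2,3$. A hexagon is killed by $h_{N-2}$ in the variables of its three sheets. Next to the leg N the sheets are in the order $a,b,c,d$, and next to the leg E they are in the order $c,a,d,b$. Therefore $J$ contains $h_{N-2}$ of each of the four triples of variables.

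Put $h=h_{N-3}(a,b,c,d)$. Modulo $J+(h)$, the powers $a^N$, $b^{N-1}$, $c^{N-2}$, $d^{N-3}$ reduce to lexicographically smaller terms. So $J+(h)$ contains every monomial of degree greater than $4N-10$. Next,
$$(a-b)h=h_{N-2}(a,c,d)-h_{N-2}(b,c,d)\in J,$$
and likewise for the other differences. Since $a^N\in J$, every homogeneous multiple of $h$ of degree at least $2N-3$ lies in $J$. As $4N-9\geq2N-3$, we conclude that $f$ kills $Z$.
\end{proof}

\section{The decomposition of webs}\label{sec:webs}

Call a closed web \emph{thin} if it has no triple edges and no double circles. It then consists of its Seifert circles, joined by double edges which we call \emph{walls}.

\begin{lem}\label{lem:thin}
In $\Sk$, every closed web is a retract of a thin web, by pre-foams whose Seifert surfaces are products.
\end{lem}

\begin{proof}
Bubbles break up double and triple circles. A triple edge is then the overlap of an interval of $G_k$ and an interval of $G_{k+1}$. If neither contains the other, insert a bubble in one of them next to the overlap and move one end of the hole into the overlap by (MP). Now one interval lies inside the other, and Lemma~\ref{lem:cut} removes the overlap.
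\end{proof}

\begin{lem}\label{lem:box}
Let $\Gamma$ be a nonempty thin web in which every chamber has at most one floor. Then there is a disc in $\bR^2$ in which $\Gamma$ is obtained from a word in $B_1,\dots,B_r$, $r\geq0$, by closing up the first or the last of its $r+1$ strands.
\end{lem}

\begin{proof}
A \emph{box} for a Seifert circle $C$ is a rectangle in $\bR^2$ with the following properties. It contains $C$ and the disc on the positive side of $C$. The rest of $\Gamma$ in it consists of horizontal strands co-oriented upward, walls between neighbouring strands, and walls from the top strand to $C$.

We use the following observation. Suppose that a rectangle contains such horizontal strands and walls. Suppose also that the chamber above them has, in the rectangle, at least one closed ceiling and at most one other ceiling, which runs from side to side. Then some closed ceiling has a box. This is clear if one of them has no wall below it. Otherwise, take the one whose walls span the shortest interval of the top strand. A ceiling lying between two of these walls would span a shorter interval. So there is none, and we restrict the rectangle to this interval.

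Join $\infty$ to the chamber without a floor by an arc which avoids the walls and crosses circles only downward. This is possible because every region of a chamber with a floor touches that floor. Cut $S^2$ open along the arc. If every circle is crossed, then the circles are nested, and we get the required disc by stopping the arc before the last one. Otherwise we apply the observation to the lowest chamber on the arc which has an uncrossed ceiling, and obtain a box for some circle $C$.

If there are circles inside $C$, slit the box from its top side to just across $C$. Then $C$ becomes a new top strand, and the observation gives a box for a circle inside $C$. We repeat this until the circle is empty.
\end{proof}

Let $X_k(\Gamma)\subset S^2$ be the closure of the union of the chambers of $\Gamma$ of level at least $k$.

\begin{defn}
A pre-foam between $\emptyset$ and $\Gamma$ is \emph{low} if every component of its Seifert surface has genus zero and, when its level is $k$, has all its boundary circles on one component of $X_k(\Gamma)$. It is \emph{high} if the same holds with the closure of $S^2-X_k(\Gamma)$ in place of $X_k(\Gamma)$.
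\end{defn}

\begin{prop}\label{prop:factor}
For every closed web $\Gamma$ we have $\Id_\Gamma=\sum_i\pm a_ib_i$ in $\Sk$, with low pre-foams $a_i\colon\emptyset\to\Gamma$ and $b_i\colon\Gamma\to\emptyset$. There is also such a decomposition with high pre-foams.
\end{prop}

\begin{proof}
The two statements are exchanged by reversing co-orientations, so we prove the first. Suppose that $\Id_\Gamma=\sum_j\pm f_jg_j$, where $f_jg_j$ factors through $\Gamma_j$. The claim for the $\Gamma_j$ implies the claim for $\Gamma$ in each of the following cases.
\begin{enumerate}
\item[(i)] The Seifert surfaces of $f_j$ and $g_j$ are products.
\item[(ii)] They are products, together with a disc on an empty Seifert circle of $\Gamma$.
\item[(iii)] The pre-foams are the halves of a descending finger move between distinct circles.
\end{enumerate}
This is clear for (i) and (ii). In (iii), the Seifert surface of $f_j$ or $g_j$ consists of cylinders, a disc on the new circle, and a pair of pants. The pair of pants is glued along its waist, so it adds no genus. Its two other boundary circles are floors of one chamber of $\Gamma$. Moreover $X_k(\Gamma_j)\subset X_k(\Gamma)$ for all $k$. So low pre-foams stay low.

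We now use induction on the number of Seifert circles. By Lemmas~\ref{lem:thin} and~\ref{lem:vogel}, which preserve this number, we may assume that Lemma~\ref{lem:box} applies. Say that the last strand is the closed one.

Every word in $B_1,\dots,B_r$ is a retract, by braided pre-foams, of a sum of words which contain $B_r$ at most once. Indeed, by induction on $r$ we may assume that $B_{r-1}$ occurs at most once between two consecutive $B_r$. After commuting distant letters we find $B_rB_r$ or $B_rB_{r-1}B_r$. Then (DR$_1$) or \eqref{eq:double} lowers the number of letters $B_r$.

The closed strand is now an isolated circle or a curl. Neck cutting or (DR$_2$) removes it, by pre-foams of type (ii).
\end{proof}

\section{The evaluation of closed pre-foams}\label{sec:braid}

We first remove the genus of the Seifert surface, by pairing low pre-foams with high ones.

\begin{prop}\label{prop:spheres}
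The ring $A_N$ is generated by closed pre-foams whose Seifert surfaces are unions of spheres.
\end{prop}

\begin{proof}
Put a closed pre-foam $u$ in general position, so that it is horizontal only at finitely many interior points of facets, at distinct heights. Cut it by horizontal planes into pieces $e\colon\Gamma\to\Gamma'$, each containing at most one such point. Call $e$ \emph{increasing} if the co-orientation points upward there, and \emph{decreasing} if it points downward. A piece without such a point is both.

Suppose that $e$ is increasing, that $a\colon\emptyset\to\Gamma$ is low and that $b\colon\Gamma'\to\emptyset$ is high. We claim that $\Sigma(bea)$ is a union of spheres. Fix a level $k$. Up to isotopy, $X'=X_k(\Gamma')$ is obtained from $X=X_k(\Gamma)$ by attaching a collar and at most one handle. The part of $\Sigma(e)$ of level $k$ is homeomorphic to the closure of $X'-X$.

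The circles $\partial X\cup\partial X'$ cut $S^2$ into the components of $X$, $X'-X$ and $S^2-X'$, and the dual graph is a tree. The same circles cut the level $k$ part of $\Sigma(bea)$ into pieces of genus zero. Apart from isolated vertices, the dual graph of this second decomposition maps to the tree, because $a$ is low and $b$ is high. The map is injective on edges, so the graph has no cycle. This proves the claim. The same holds for decreasing $e$ with $a$ high and $b$ low.

Now insert the decompositions of Proposition~\ref{prop:factor} into $u$. Use the low one just below and the high one just above each increasing piece, and the reverse for each decreasing piece. If two decompositions of the same kind follow each other, insert one of the other kind between them. This writes $u$ as a sum of split unions of pre-foams to which the claim applies.
\end{proof}

\begin{prop}\label{prop:unknot}
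If $\Sigma(u)$ is a union of spheres, then $u$ is equal in $A_N$ to a combination of pre-foams which are isotopic in $S^3$ to pre-foams braided over $S^2$.
\end{prop}

\begin{proof}
Finger moves between distinct spheres produce only spheres. By Lemma~\ref{lem:vogel} we may assume that the spheres are nested and coherently co-oriented. Then two chambers are balls, and each other chamber $V$ is homeomorphic to $S^2\times I$. It remains to unknot the slabs in $V$.

Let $U$ be a region in $V$. It meets the slabs along annuli which run from the floor to the ceiling. Each annulus separates $V$. The side away from $U$ is bounded by a sphere, so it is a ball, and it meets the floor and the ceiling in one disc each. These balls are disjoint. Hence $U$ is the exterior of a string link in $S^2\times I$.

Shrink $U$ slightly. Its complement $K$ contains $u$ in its interior and consists of two balls joined by $1$-handles, one for each strand. Choose the cocores transverse to $u$, and take the handles to be thin neighbourhoods of them. Then $u$ meets each handle in $\Gamma\times I$, for a closed web $\Gamma$.

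By Proposition~\ref{prop:factor}, a short segment of $\Gamma\times I$ is a sum of pre-foams with a gap. Another segment of a handle can pass through the gap. So changing a crossing of the string link does not change the class of $u$. The point $\infty$ is carried along by the isotopies and can be kept away from the crossings. Crossing changes turn the string link into a braid, and $U$ becomes a product between its floor and its ceiling. As we have only re-embedded $K$, the other regions are unchanged up to homeomorphism.

After doing this for all regions, we glue the product structures of the regions and the slabs. This gives an orientation preserving homeomorphism of $S^3$ which takes $u$ to a braided pre-foam. Such a homeomorphism is isotopic to the identity.
\end{proof}

\begin{thm}\label{thm:eval}
Let $u$ be a closed pre-foam in $\bR^3$. Then $u=\brak{u}\,\emptyset$ in $\SkZ$. If $q(u)>-12$, then $u=\brak{u}\,\emptyset$ already in $\Sk$. In particular, $\brak{u}$ is an integer.
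\end{thm}

\begin{proof}
We first show how to move $\infty$ across a facet. Isotope the facet so that it passes on the other side of $\infty$ and is joined by a tube to a small sphere around $\infty$. Then cut the tube. This writes the pre-foam as a sum of dotted pre-foams with $\infty$ moved, each enclosed in a dotted sphere of $q$-degree at most $0$.

In this way we move $\infty$ into the lowest chamber of each pre-foam given by Proposition~\ref{prop:unknot}. By Proposition~\ref{prop:spheres} and Lemma~\ref{lem:diagram}, every closed pre-foam is therefore obtained from spherical diagrams by linear combinations, split unions, and enclosure in dotted spheres of $q$-degree at most $0$.

Let $B\subset A_N$ be the sum of $\bZ\,\emptyset$ and the homogeneous parts of degree at most $-12$. It is closed under these operations, and it contains the spherical diagrams by Proposition~\ref{prop:spherical}. So $B=A_N$. In $\SkZ$ the same argument applies with $B=\bZ\,\emptyset$. Since $\brak{\ }$ satisfies all the relations, the integer obtained is $\brak{u}$.
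\end{proof}

\section{Exotic evaluations}\label{sec:exotic}

\subsection{Embedded pre-foams}
Let $v$ be a singular vertex of a closed pre-foam in $\bR^3$. Near $v$ the pre-foam is braided, with three sheets. Let $\varepsilon(v)=\pm1$ be the sign of the crossing of $\partial G_1$ with $\partial G_2$; this distinguishes the two types of vertex in~\cite{MSV}. Let $\ell(v)$ be the lowest level of a region at $v$. Let $p_v=x_1^3x_2^2x_3$, placed on the three simple facets at $v$. With indeterminates $t_j$, $j\in\bZ$, put
\begin{equation}\label{eq:twist}
\brak{u}_t=\Big\langle u\cdot\prod_v\big(1+t_{\ell(v)}\,p_v\big)^{\varepsilon(v)}\Big\rangle\in\bZ[t_j:j\in\bZ].
\end{equation}
This makes sense because dots are nilpotent.

\begin{lem}\label{lem:twist}
Formula \eqref{eq:twist} defines a ring homomorphism on $A_N$.
\end{lem}

\begin{proof}
Consider a relation applied in a ball. The vertices outside the ball have the same levels in all its terms, since the complement of the ball is connected. So they add the same dots to all terms. This proves every relation without vertices. The two vertices in (MP) have the same level, the same three simple facets and opposite signs, so their factors cancel. Multiplicativity is clear.
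\end{proof}

The six reflection circles of $S_4$ form a Soergel diagram $Y$ on $S^2$, with four sheets. Its faces are the elements $g\in S_4$, and the edge between $g$ and $gs_k$ has colour $k$. Let $Y_g(P)\in R$ be the value in $\cD$ of $Y$ with a polynomial $P$ in the face $g$, read in the face $e$.

\begin{lem}\label{lem:alt}
We have $\sum_g\sgn(g)\,Y_g(P)=\sum_g\sgn(g)\,g(P)$.
\end{lem}

\begin{proof}
Split each edge according to $B_k=Q\oplus Q_{s_k}$. The terms which can be nonzero correspond to the maps $\sigma\colon S_4\to S_4$ with $\sigma(e)=e$ and $\sigma(gs_k)\in\{\sigma(g),\sigma(g)s_k\}$. Thus
$$Y_g(P)=\sum_\sigma c_\sigma\,\sigma(g)(P),$$
with $c_\sigma\in Q$ independent of $g$ and $P$.

Put $n_\sigma(h)=\sum_{\sigma(g)=h}\sgn(g)$. The preimage of $\{h,hs_k\}$ is a union of pairs $\{g,gs_k\}$, so $n_\sigma(hs_k)=-n_\sigma(h)$. Hence $n_\sigma=0$ unless $\sigma$ is surjective, in which case $\sigma$ is the identity. It remains to see that $c_{\mathrm{id}}=1$.

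Each of the six circles separates $e$ from the longest element $w_0$. So $Y$ is the trace of a loop of braid moves on a reduced word for $w_0$, and $c_{\mathrm{id}}$ is the trace of this loop on the summand $Q_{w_0}$. Braid moves act on this summand as the identity, since they fix $1\otimes\dots\otimes1$. An empty circle is zero, so $Q_{s_k}$ has categorical dimension $-1$. Therefore $c_{\mathrm{id}}=(-1)^6=1$.
\end{proof}

Let $y_0$ be the spherical diagram $Y$ with $f=x_1^{N-4}x_2^{N-3}x_3^{N-2}x_4^{N-1}$ in the face $e$. For $j\geq1$, let $y_j$ be $y_0$ enclosed in $j$ simple spheres, each co-oriented inward and carrying $N-1$ dots. Then
$$q(y_j)=2(4N-10)-8(N-1)=-12,\qquad\text{so}\qquad\brak{y_j}=0.$$

\begin{thm}\label{thm:exotic}
For every $N\geq4$, the elements $y_0,y_1,\dots$ of $A_N$ are algebraically independent. Hence $A_N$ has infinite rank in degree $-12$, and the MSV relations do not generate the kernel of the Kapustin-Li formula.
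\end{thm}

\begin{proof}
For degree reasons, only the part of \eqref{eq:twist} which is linear in the $t$'s contributes to $\brak{y_j}_t$. Each face $g$ of $Y$ is a triangle with sides coloured $1,2,3$, whose cyclic order is given by $\sgn(g)$. It has one singular vertex at its $\{1,2\}$-corner, of level $j$, and one at its $\{2,3\}$-corner, of level $j+1$. Up to a global sign, both have $\varepsilon=\sgn(g)$. These are all the singular vertices.

So the linear part is obtained by placing $\pm\sgn(g)P$ in the face $g$ and summing over $g$, where
$$P=t_j\,x_1^3x_2^2x_3+t_{j+1}\,x_2^3x_3^2x_4.$$
All the relations of $\cD$ hold in $\foam$. By Lemma~\ref{lem:alt} the sum is the polynomial $\pm(t_j-t_{j+1})\Delta$ on four concentric spheres, with $\Delta=\prod_{k<l}(x_k-x_l)$. The coefficient of $(x_1x_2x_3x_4)^{N-1}$ in $\Delta f$ is $1$. Thus
$$\brak{y_j}_t=\pm(t_j-t_{j+1}),$$
and these polynomials are algebraically independent.
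\end{proof}

In particular, $Z\neq0$ in $\Sk$. The proof of Lemma~\ref{lem:twist} also shows that no further local relations without singular vertices can make the list complete.

\subsection{Abstract pre-foams}\label{ssec:abstract}
The definition of a closed pre-foam in~\cite{MSV} can also be read without an embedding, keeping only the cyclic orders of the facets along the singular arcs. Levels are then undefined, and we need a different counterexample. Here we use the Robert-Wagner evaluation and its signs.

Recall from~\cite[Section 2]{RW} that a colouring $c$ assigns $k$ of the pigments $1,\dots,N$ to each facet of thickness $k$, compatibly along singular arcs. The facets containing exactly one of $i$ and $j$ form a closed surface $F_{ij}(c)$. A \emph{Kempe move} exchanges $i$ and $j$ on one of its components. The equivariant evaluation is a sum of rational functions $\brak{u,c}$ in variables $\xi_1,\dots,\xi_N$. Without dots,
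$$\brak{u,c}=\pm\prod_{i<j}(\xi_i-\xi_j)^{-\chi(F_{ij}(c))/2}.$$
Permuting the pigments permutes the variables. By the proof of~\cite[Proposition 2.18]{RW}, the sum over a Kempe class for the pigments $1,2$ has no pole along $\xi_1=\xi_2$.

\begin{prop}\label{prop:abstract}
For every $N\geq4$ there is an abstract closed pre-foam of $q$-degree $0$ which cannot be reduced to a multiple of $\emptyset$, even if the MSV relations are applied without regard to an embedding.
\end{prop}

\begin{proof}
At each singular vertex, read the pigments of the three simple facets in order. Let $n(c)$ be the number of vertices at which they increase. We claim that the parity of $n(c)$ is unchanged by a Kempe move on a component $S$ of $F_{ij}(c)$ with $j=i+1$.

Fix a third pigment $k$, and count the vertices on $S$ with each of the six orders of $i,j,k$. The singular arcs on $S$ at which $i$ merges from below with $j$ form closed curves. Along them $k$ is absent, accompanies $i$, or accompanies $j$. The three transitions between these states occur at the vertices with orders $kij$, $ikj$ and $ijk$. So these three counts have the same parity. The same holds for $kji$, $jki$ and $jik$. The arcs on $S$ at which $i$ merges from below with $k$, and $j$ is absent, form a $1$-manifold. Its endpoints are the vertices with orders $ikj$ and $jik$. Hence all six counts have the same parity. The move does not affect whether any other vertex is increasing, which proves the claim.

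It follows that $\sum_c(-1)^{n(c)}\brak{u,c}$ is symmetric and has no pole along $\xi_1=\xi_2$. So it is a polynomial. Let $\brak{u}'$ be its constant term.

The equivariant versions of the relations hold with arbitrary dots outside the part being replaced. By linear independence of characters, they hold for each colouring of the outside separately. The two vertices in (MP) carry the same ordered pigments, and the other relations have no vertices. So $\brak{\ }'$ satisfies all the relations.

Now take the three coordinate tori in the $3$-torus. Thicken their three circles of intersection to double bands and their triple point to a hexagon, and call the result $u$. It has one simple facet on each torus, so its colourings are the ordered triples of distinct pigments. Every $F_{ij}(c)$ has Euler characteristic zero, and all colourings differ by permutations. Hence $\brak{u}=\pm N(N-1)(N-2)$. The six vertices carry the six orders of the three pigments, so $n(c)=1$. Thus $\brak{u}'=-\brak{u}\neq\brak{u}$, whereas both evaluations are $1$ on $\emptyset$.
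\end{proof}

\section{The category $\foam$ and link homology}\label{sec:main}

\begin{thm}\label{thm:main}
For every $N\geq4$, the quotient functor $\SkZ\to\foam$ is an isomorphism. That is, the MSV relations and the Zamolodchikov relation generate the kernel of the Kapustin-Li formula over $\bZ$. The Zamolodchikov relation cannot be omitted, even over $\bQ$.
\end{thm}

\begin{proof}
The functor is bijective on objects and full. Let $f\colon\Gamma\to\Gamma'$ be a combination of pre-foams in the kernel. By Proposition~\ref{prop:factor}, write $\Id_\Gamma=\sum_i\pm a_ib_i$ and $\Id_{\Gamma'}=\sum_j\pm a'_jb'_j$. By Theorem~\ref{thm:eval}, in $\SkZ$ we have
$$f=\sum_{i,j}\pm a'_j\,(b'_jfa_i)\,b_i=\sum_{i,j}\pm\brak{b'_jfa_i}\,a'_jb_i=0.$$
The last assertion follows from Theorem~\ref{thm:exotic}.
\end{proof}

The theorem also covers pre-foams with corners, because these can be regarded as pre-foams from $\emptyset$ to their total boundary.

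\begin{cor}
Let $\lambda$ be a rational evaluation of closed pre-foams in $\bR^3$ which satisfies the MSV relations, is $1$ on $\emptyset$, and vanishes in nonzero $q$-degree. Then $\lambda=\brak{\ }$. In particular, the link homology obtained from $\lambda$ is the Khovanov-Rozansky homology.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:eval}, the degree zero part of $A_N$ is $\bZ\,\emptyset$. So $\lambda=\brak{\ }$, and the last statement is the main theorem of~\cite{MSV}.
\end{proof}

Thus the construction of~\cite{MSV} is combinatorial and integral: every number that it requires is determined by the original relations, with facets of thickness at most three. The evaluations \eqref{eq:twist} show that the uniqueness of $\lambda$ fails without the condition on the grading. We have not determined the ring $A_N$ in degrees $-12$ and below.

\end{document}
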